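\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{euscript,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=5ex}
\setlist[itemize]{leftmargin=4ex}

\newcommand{\eA}{\EuScript{A}}\newcommand{\eE}{\EuScript{E}}\newcommand{\eF}{\EuScript{F}}
\newcommand{\eI}{\EuScript{I}}\newcommand{\eK}{\EuScript{K}}\newcommand{\eL}{\EuScript{L}}
\newcommand{\eM}{\EuScript{M}}\newcommand{\eN}{\EuScript{N}}\newcommand{\eO}{\EuScript{O}}
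\newcommand{\eQ}{\EuScript{Q}}\newcommand{\eS}{\EuScript{S}}\newcommand{\eT}{\EuScript{T}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gr}{\text{\rm Gr}}\newcommand{\oGr}{\text{\rm o-Gr}}\newcommand{\sGr}{\text{\rm sp-Gr}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\At}{At}\DeclareMathOperator{\tr}{tr}
\let\ges\geqslant \let\les\leqslant \let\dta\delta

\begin{document}

\title{Sharp criteria for complete intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth subvariety of the Grassmannian $\Gr(k;n)$, $2\les k\les n/2$, is a complete intersection if its normal bundle splits and its dimension exceeds $k$. For $k\ges4$ and $n\ges13$, the same conclusion holds if it is defined by fewer than $n$ equations, and both bounds are then optimal. Both criteria have versions for all rational homogeneous varieties of Picard number one, which strengthen a theorem of Halic.
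\end{abstract}

\maketitle

\section*{Introduction}

A conjecture of Hartshorne~\cite{hart} predicts that a smooth subvariety of $\PP^n$ whose codimension is small compared to $n$ is a complete intersection. Faltings~\cite{falt} proved statements of this kind under either of two additional hypotheses:
\begin{itemize}
\item the normal bundle \emph{splits}, that is, it is a direct sum of line bundles;
\item the subvariety is defined by few equations.
\end{itemize}
For projective spaces, the first criterion was studied further by Basili-Peskine~\cite{bp} and B\u adescu~\cite{bad}, and the second was refined by Netsvetaev~\cite{net}.

Halic~\cite{hlc} carried both criteria over to the varieties $V=G/P$, with $G$ simple of rank $\ell$ and $P$ maximal parabolic. For $\ell\ges6$, he showed that a smooth subvariety $X\subset V$ of codimension $2\les\dta\les(\ell+1)/3$ is a complete intersection if its normal bundle splits, or if it is defined by $a\les(\ell+1)/2-\dta$ equations; the bound $a\les\ell+1-4\dta$ suffices too. His later article~\cite{hlc-g3} treats split normal bundles in codimension two, for more general ambient varieties.

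Our purpose is to find out how far the two criteria really extend. The first part of the article concerns the normal bundle.

\begin{thm}[cf.~\ref{thm:general},~\ref{prop:classical},~\ref{thm:sharp}]
Let $X\subset V=G/P$ be a smooth, connected subvariety of codimension $\dta$, with split normal bundle. Then $X$ is a complete intersection in each of the following cases:
\begin{itemize}
\item $V$ is the Grassmannian $\Gr(k;n)$ or the Lagrangian Grassmannian $\sGr(k;2k)$, with $k\ges2$, and $\dim X\ges k+1$;
\item $V$ is an orthogonal or symplectic Grassmannian of $k$-planes in $\CC^n$, and $\dim X\ges n-k+2$;
\item $V$ is arbitrary, and either $\dta\les\ell-3$ or the Picard number of $X$ is at most $\dim X-2$.
\end{itemize}
\end{thm}

So, for the classical groups, the relevant condition is a lower bound on the dimension of $X$, linear in the rank. The first bound is \emph{optimal} for $k\les n/2$, leaving aside the two quadrics $\Gr(2;4)$ and $\sGr(2;4)$: there is a copy of $(\PP^1)^k$ in $V$ whose normal bundle splits and which is not a complete intersection (Example~\ref{ex:poly}).

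This example shows the main difficulty, which is absent for projective spaces: the summands of the normal bundle need not be ample. When all of them have Iitaka dimension at least three, we lift equations from the conormal bundle one at a time, as in~\cite{falt,hlc}, and replace the hypothesis on the codimension by a count of formal sections. Otherwise, the summands define fibrations of $X$, and we bound the dimension of the fibres by means of the Lie bracket. The case $\dim X=k+1$ needs a further argument, on the second infinitesimal neighbourhood of $X$.

The second part concerns the number of equations. Let $r$ be the Fano index of $V$. One always has $r\ges\ell+1$, and $r=n$ for $\Gr(k;n)$.

\begin{thm}[cf.~\ref{thm:equations}]
Let $X\subset V=G/P$ be a smooth, connected subvariety of codimension $\dta$, whose sheaf of ideals is generated by $a$ equations. Then $X$ is a complete intersection if
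$$
a+2\dta<r\qquad\text{or}\qquad a\les\min\{r-1,\;(\dim V)/3\}.
$$
In particular, for $4\les k\les n-4$ and $n\ges13$, a smooth subvariety of $\Gr(k;n)$ defined by at most $n-1$ equations is a complete intersection.
\end{thm}

The first inequality contains both bounds of~\cite{hlc}. The last statement is \emph{optimal}, as it fails for $n$ equations (Example~\ref{ex:eq}). For isotropic Grassmannians in $\CC^n$, the term $r-1$ can be replaced by $n-5$, and the statement fails again for $n$ equations.

As an illustration, take $\Gr(10;20)$, of dimension $100$. The criteria of~\cite{hlc} cover split normal bundles up to codimension $6$, and at most $12$ equations. Ours cover codimension $89$ and $19$ equations, and there are counterexamples for $90$ and $20$ respectively.

We do not determine the optimal bounds for every $G/P$. In particular, the best bound on the number of equations remains unknown for $\Gr(2;n)$ and $\Gr(3;n)$, and for projective spaces our second theorem adds nothing to~\cite{falt,net}.


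\section{Split normal bundles in homogeneous varieties}\label{sct:split}

\begin{notation}
The ground field is $\CC$. The group $G$ is simple and simply connected, with Lie algebra $\fg$, and $V=G/P$ with $P$ maximal parabolic. We write $\eO_V(1)$ for the ample generator of $\Pic(V)$ and $\chi$ for its class. An \emph{equation} is a section of some $\eO_V(d)$, $d>0$. The subvariety $X\subset V$ is closed, smooth and connected, of codimension $\dta\ges1$, with sheaf of ideals $\eI_X$. It is a \emph{complete intersection} if it is the zero scheme of $\dta$ equations.

For $x\in V$, let $\fp_x\subset\fg$ be the stabilizer and $\fn_x$ its nilradical. The Killing form $\langle\,,\rangle$ identifies $\fn_x=\fp_x^\perp$ with the cotangent space at $x$. Thus conormal bundles are subbundles of the trivial bundle with fibre $\fg$. For a smooth, connected subvariety $F\subset V$, we put
$$
\fn_F:=\bigcap_{y\in F}\fn_y=\Gamma(F,\Omega_V|_F).
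$$
\end{notation}

In this section and the next, we assume that
$$
\eN_{X/V}=\eL_1\oplus\dots\oplus\eL_\dta,\qquad\eL_j\in\Pic(X).
$$
The $\eL_j$ are quotients of $\fg\otimes\eO_X$, so they are globally generated. For a globally generated line bundle $\eL$ on a smooth projective variety, let $\kappa(\eL)$ be the dimension of the image of the morphism it defines. We shall often use the following form of Kodaira vanishing (cf.~\cite[\S5]{ev}):
\begin{equation}\label{eq:van}
H^t(\eL^{-1})=0\quad\text{for }t<\kappa(\eL).
\end{equation}
The next fact is standard in the theory of Springer fibres.

\begin{lemma}\label{lm:conormal}
For $F\subset V$ smooth and connected, $\fn_F=\Gamma(F,\eN^\vee_{F/V})$.
\end{lemma}

\begin{proof}
An element $e\in\fn_F$ is nilpotent, so it is orthogonal to the Lie algebra of some Borel subgroup $B$. As a covector, it therefore annihilates the tangent spaces to the $B$-orbits. There are finitely many orbits, so one of them contains a dense open subset of $F$.
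\end{proof}

\subsection{Summands of Iitaka dimension at least three}

\begin{assumption}\label{asmp:3}
In this subsection, $\kappa(\eL_j)\ges3$ for all $j$. In particular, $\dim X\ges3$.
\end{assumption}

Let $\hat V$ be the formal completion of $V$ along $X$.

\begin{lemma}\label{lm:action}
We have $H^1(X,\eO_X)=0$. Every $\eL\in\Pic(X)$ has a unique extension $\hat\eL$ to $\hat V$, and the action of $\fg$ lifts uniquely to $\hat\eL$. There is $t\in\mathbb Q$ such that $c_1(\eL)=t\chi$ and, for all $x\in X$, the character of $\fp_x$ on the fibre $\eL_x$ is $t$ times its character on $\eO_V(1)_x$.
\end{lemma}

\begin{proof}
By~\eqref{eq:van}, $H^i(X,\Sym^m\eN^\vee_{X/V})=0$ for $i\les2$ and $m\ges1$. Lemma~\ref{lm:conormal} gives $\Gamma(\Omega_V|_X)=0$. The conormal sequence then yields $\Gamma(\Omega_X)=0$, so $H^1(\eO_X)=0$. The same vanishings imply
$$
\Pic(\hat V)=\Pic(X),\qquad H^0(\eO_{\hat V})=\CC,\qquad H^1(\eO_{\hat V})=0.
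$$
Take global sections in the Atiyah sequence $0\to\eO_{\hat V}\to\mathrm{Diff}^{\les1}(\hat\eL)\to\eT_{\hat V}\to0$ and pull back to $\fg$. We obtain a central extension of $\fg$ by $\CC$. It splits in a unique way because $\fg$ is simple, and this is the required action.

As $P$ is maximal, the characters of $\fp_x$ form a line. So $\fp_x$ acts on $\eL_x$ by $t(x)$ times its character on $\eO_V(1)_x$, where $t$ is a regular function on $X$, hence a constant. Over $X$, the Atiyah sequence is the push-out of $0\to\fp\to\fg\otimes\eO_X\to\eT_V|_X\to0$ along this character. Its class in $H^1(\Omega_V|_X)$ is therefore $t$ times the class for $\eO_V(1)$. Mapping to $H^1(\Omega_X)$, we find $c_1(\eL)=t\chi$; in particular, $t$ is rational.
\end{proof}

Consequently the $\eL_j$ are ample, and $\Pic(X)$ is finitely generated of rank one. For $0\les i\les\dta$ and $\eL\in\Pic(X)$, consider the finite sum
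$$
h_i(\eL):=\sum_{\alpha_{i+1},\dots,\alpha_\dta\ges0}h^0\big(X,\eL\otimes\eL_{i+1}^{-\alpha_{i+1}}\cdots\eL_\dta^{-\alpha_\dta}\big).
$$

\begin{lemma}\label{lm:count}
Let $\hat Y\subset\hat V$ be a smooth formal subscheme containing $X$, with $\eN_{X/\hat Y}\cong\bigoplus_{j>i}\eL_j$. For fixed $\eL\in\Pic(X)$, the difference $h_i(\eL(d))-\dim\Gamma(\hat Y,\hat\eL(d))$ is non-negative for all $d$, and it is $O(d^{\,\dta-i-1})$ as $d\to\infty$.
\end{lemma}

\begin{proof}
We may assume $i<\dta$. Filter $\hat\eL(d)$ on $\hat Y$ by the powers of the ideal of $X$. The graded pieces are sums of the line bundles $\eM_\alpha=\eL(d)\otimes\prod_{j>i}\eL_j^{-\alpha_j}$, which have neither $H^0$ nor $H^1$ for large $|\alpha|$. The long exact sequences show that the difference lies between $0$ and $\sum_\alpha h^1(\eM_\alpha)$.

Now $H^1(X,\eM)=0$ whenever $\eM^{-1}$ or $\eM\otimes\omega_X^{-1}$ is ample, and this leaves finitely many $\eM\in\Pic(X)$. For each of them, the equation $\eM_\alpha\cong\eM$ has $O(d^{\,\dta-i-1})$ solutions, because each $\alpha_j$ is $O(d)$ and $\alpha_\dta$ is determined by the others.
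\end{proof}

The second assertion below is of a well-known type (cf.~\cite{falt-homog,kol}); here it comes with the first.

\begin{lemma}\label{lm:pic}
The group $\Pic(X)$ is generated by $\eO_X(1)$, and $\Gamma(V,\eO_V(d))\to\Gamma(\hat V,\eO_{\hat V}(d))$ is an isomorphism for all $d$.
\end{lemma}

\begin{proof}
Let $\eL$ and $t$ be as in Lemma~\ref{lm:action}, and suppose that $M:=\Gamma(\hat V,\hat\eL)\neq0$. By Lemma~\ref{lm:count}, $M$ is a finite dimensional $\fg$-module. Fix $x\in X$. If all the elements of a submodule of $M$ vanish at $x$, then so do all their derivatives, since $\fg$ spans the tangent space; such a submodule is zero. Thus, for any simple $\fg$-module $E$, evaluation at $x$ gives an injection
$$
\Hom_\fg(E,M)\hookrightarrow\Hom_{\fp_x}(E,\eL_x).
$$
By highest weight theory, the right-hand side vanishes unless $t$ is a non-negative integer and $E\cong\Gamma(V,\eO_V(t))$. In that case it is spanned by the evaluation map of $\eO_V(t)$. Hence $M\cong\Gamma(V,\eO_V(t))$, and $M\otimes\eO_X$ surjects onto $\eL$ and onto $\eO_X(t)$ with the same kernel. So $\eL\cong\eO_X(t)$.

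Taking $\eL=\eO_X(d)$ proves the second assertion. For arbitrary $\eL$, the number $h_0(\eL(d))$ grows at least like $d^{\,\dta}$. By Lemma~\ref{lm:count}, $\hat\eL(d)$ has sections for $d\gg0$, and the first assertion follows.
\end{proof}

\begin{proposition}\label{prop:big}
If $\kappa(\eL_j)\ges3$ for all $j$, then $X$ is a complete intersection.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:pic}, we may write $\eL_j=\eO_X(a_j)$, with $0<a_1\les\dots\les a_\dta$. We construct smooth formal subschemes $\hat V=\hat Y_0\supset\dots\supset\hat Y_\dta=X$, with $\eN_{X/\hat Y_i}\cong\bigoplus_{j>i}\eL_j$, such that the integral domains $R_i:=\bigoplus_d\Gamma(\hat Y_i,\eO(d))$ satisfy
$$
R_i=R_{i-1}/(f_i),\qquad f_i\neq0\text{ of degree }a_i.
$$
By Lemma~\ref{lm:pic}, $R_0$ is the homogeneous coordinate ring of $V$. So lifts of $f_1,\dots,f_\dta$ to $R_0$ will generate the homogeneous ideal of $X$.

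Suppose that $\hat Y_{i-1}$ is constructed. The summand $\eL_i^{-1}$ gives a section of $\eN^\vee_{X/\hat Y_{i-1}}(a_i)$. For $m\ges2$, the bundle $(\Sym^m\eN^\vee_{X/\hat Y_{i-1}})(a_i)$ is a sum of negative line bundles, so it has no $H^1$. Hence the section lifts to an element $f_i\in R_{i-1}$ vanishing on $X$. Its zero scheme $\hat Y_i$ is smooth, $\eN_{X/\hat Y_i}$ is as required, and $A:=R_{i-1}/(f_i)$ injects into $R_i$.

We must show that $A=R_i$. The ring $R_0$ is Cohen-Macaulay by Bott's theorem, so $A$ is Cohen-Macaulay, of dimension $\dim V+1-i$. By definition,
$$
h_{i-1}(\eO_X(d))-h_{i-1}(\eO_X(d-a_i))=h_i(\eO_X(d)).
$$
Lemma~\ref{lm:count}, applied to $\hat Y_{i-1}$ and to $\hat Y_i$, thus gives $\dim(R_i/A)_d=O(d^{\,\dta-i})$.

Suppose $u\in R_i\setminus A$ is homogeneous, and let $\mathfrak c:=\{g\in A\mid gu\in A\}$. A shift of $A/\mathfrak c$ embeds in $R_i/A$, so $\dim A/\mathfrak c\les\dta-i+1$. The height of $\mathfrak c$ is then at least $\dim X\ges2$, so $\mathfrak c$ contains a regular sequence $g,g'$. From $g'\cdot(gu)=g\cdot(g'u)$ we get $gu\in gA$. Hence $u\in A$, a contradiction.
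\end{proof}

\subsection{The fibres of the summands}

We now drop Assumption~\ref{asmp:3}. For a non-empty set $J\subset\{1,\dots,\dta\}$, let $\varphi_J$ be the morphism defined by $\bigotimes_{j\in J}\eL_j$ and $\kappa_J$ the dimension of its image. Let $F_J(x)$ be the connected component through $x$ of the fibre of $\varphi_J$. By generic smoothness, there is a dense open $X^\circ\subset X$ such that, for $x\in X^\circ$, every $F_J(x)$ is smooth, of codimension $\kappa_J$ in $X$, with trivial normal bundle in $X$.

\begin{definition}
A \emph{special fibre} is a subvariety $F=F_J(x)$, with $J\neq\emptyset$ and $x\in X^\circ$. Its \emph{slices} are the special fibres $F_{J\cup\{j\}}(y)$, with $y\in F\cap X^\circ$ and $\kappa(\eL_j|_F)=1$; they are divisors in $F$. We denote by $\fm_F\subset\fg$ the linear span of $\fn_F$ and of the lines $(\eL_j^{-1})_y$, with $y\in F$ and $\kappa(\eL_j|_F)=1$.
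\end{definition}

If $\eL_j$ is trivial on $F$, then $\eL_j^{-1}|_F\subset\fg\otimes\eO_F$ is a constant line, contained in $\fn_F$. This applies to $j\in J$, so $\fn_F\neq0$. For the same reason,
\begin{equation}\label{eq:m}
\fm_F\subset\fn_F+\sum_{F'\text{ slice of }F}\fn_{F'}.
\end{equation}

\begin{lemma}\label{lm:key}
Let $F$ be a special fibre.
\begin{enumerate}
\item For all $x,y\in F$, we have $[\fn_F,\fp_x]\subset\fn_y+\fm_F$.
\item If $\dim F>0$, then $\fm_F\neq\fn_F$. In particular, $F$ has slices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $\eA$ by the exact sequence
\begin{equation}\label{eq:A}
0\to\eA\to\fg\otimes\eO_F\to\eN_{F/V}\to0,
\end{equation}
so that $\fp_x\subset\eA_x$ and $\eA^\perp=\eN^\vee_{F/V}$. Right translation identifies the tangent spaces of the pre-image $\tilde F\subset G$ of $F$ with the fibres of $\eA$. Let $e\in\fn_F$. By Lemma~\ref{lm:conormal}, the right invariant $1$-form $\langle e,\cdot\rangle$ restricts to zero on $\tilde F$. So does its differential, which means that $\langle e,[\eA_x,\eA_x]\rangle=0$. Therefore $\mathrm{ad}(e)$ is a homomorphism $\eA\to\eN^\vee_{F/V}$.

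The bundle $\eN^\vee_{F/V}$ contains $\bigoplus_j\eL_j^{-1}|_F$, with trivial quotient. Let $\eE$ be the sum of those $\eL_j^{-1}|_F$ with $\kappa(\eL_j|_F)\ges2$. By~\eqref{eq:van},
$$
H^0(\eE)=H^1(\eE)=H^1(\eN^\vee_{F/V}\otimes\eE)=0.
$$
The second vanishing gives $\eN^\vee_{F/V}=\eE\oplus\eM$, where $\eM$ contains the sum of the remaining $\eL_j^{-1}|_F$, with trivial quotient. The other two, together with~\eqref{eq:A}, give $\Hom(\eA,\eE)=0$. Hence $[e,\fp_x]\subset\eM_x$.

Finally, $\eM\to(\fg/\fm_F)\otimes\eO_F$ factors through the trivial quotient of $\eM$. So the image of the fibre $\eM_x$ in $\fg/\fm_F$ does not depend on $x$, and $\eM_x\subset\eM_y+\fm_F\subset\fn_y+\fm_F$.

(ii) If $\fm_F=\fn_F$, then (i) shows that $\fp_x$ normalizes $\fn_F$, for all $x\in F$. Two distinct maximal parabolic subalgebras generate $\fg$. Thus $\fn_F$ would be a proper, non-zero ideal of $\fg$.
\end{proof}

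Let $p(V)$ be the co-ampleness of $V$, that is, the smallest codimension of the sets $\{y\in V\mid e\in\fn_y\}$, for $e\neq0$. Its values were computed by Goldstein~\cite{gold}, and $p(V)\ges\ell$ in all cases.

\begin{theorem}\label{thm:general}
Let $X\subset V=G/P$ have split normal bundle. Then $X$ is a complete intersection in either of the following cases:
\begin{enumerate}
\item $\dta\les p(V)-3$;
\item the Picard number of $X$ is at most $\dim X-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:big}, it suffices to exclude that some summand, say $\eL_1$, has $\kappa(\eL_1)\les2$. Suppose it does, and put $F_1:=F_{\{1\}}(x)$, with $x\in X^\circ$.

(i) Since $\fn_{F_1}\neq0$, we get $p(V)\les\dim V-\dim F_1\les\dta+2$, a contradiction.

(ii) By Lemma~\ref{lm:key}(ii), we can take successive slices $F_1\supset F_2\supset\dots$ until we reach a point. Each of the $\dim X-\kappa(\eL_1)$ steps provides a summand which is trivial on $F_{s+1}$ and not numerically trivial on $F_s$. These summands are numerically independent. If $\kappa(\eL_1)>0$, they remain so after adding $\eL_1$, which is trivial on $F_1$. So the Picard number is at least $\dim X-1$, a contradiction.
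\end{proof}


\section{Applications to the classical groups}\label{sct:classical}

Let $W=\CC^n$. In this section, $V$ is the Grassmannian $\Gr(k;n)$ of $k$-planes in $W$, or the variety $\sGr(k;n)$, resp.\ $\oGr(k;n)$, of $k$-planes isotropic for a symplectic, resp.\ non-degenerate symmetric, form $(\,,)$. In the orthogonal case, $n\ges5$ and $n\neq2k+2$, and we take one component if $n=2k$. We write
$$
0\to\eS\to W\otimes\eO_V\to\eQ\to0
$$
for the tautological sequence, and use the same letters for its restriction to $X$.

For $\Gr(k;n)$, we have $\fn_x=\Hom(\eQ_x,\eS_x)$. In the isotropic cases, $\fg=\Sym^2W$, resp.\ $\bigwedge^2W$, and we denote both products by $u\cdot w$. Then $\fn_x=\eS_x\cdot\eS_x^\perp$, and $\langle\xi,u\cdot w\rangle$ is a fixed non-zero multiple of $(\xi w,u)$. If $u,w$ are independent, they span the image of the endomorphism $u\cdot w$. In all three cases, $\fn_x$ annihilates $\eS_x$.

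\subsection{The dimension of the special fibres}

For a special fibre $F$, let $\Sigma_F:=\sum_{y\in F}\eS_y$. This subspace of $W$ is annihilated by $\fn_F$.

\begin{lemma}\label{lm:span}
Let $F$ be a special fibre.
\begin{enumerate}
\item For $\Gr(k;n)$ and $\sGr(k;n)$, we have $\dim F\les\dim\Sigma_F-k$. If $\dim F>0$, some slice $F'$ satisfies $\Sigma_{F'}\neq\Sigma_F$.
\item For $\oGr(k;n)$, we have $\dim F\les\dim\Sigma_F-k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $F$ \emph{stationary} if $\dim F>0$ and $\Sigma_{F'}=\Sigma_F$ for all its slices. The inequalities hold for points. By induction on $\dim F$, it is enough to show that stationary fibres occur only in the orthogonal case, and have dimension at most two.

Let $F$ be stationary, and write $\Sigma=\Sigma_F$. By~\eqref{eq:m}, $\fm_F$ annihilates $\Sigma$. Lemma~\ref{lm:key}(i) shows that $[\fn_F,\fp_x]$ annihilates every $\eS_y$, $y\in F$. Therefore
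\begin{equation}\label{eq:exi}
e\,\xi\,w=0\qquad\text{for all }e\in\fn_F,\;x\in F,\;\xi\in\fp_x,\;w\in\Sigma.
\end{equation}
Note that $\Sigma\neq\eS_x$, as $F$ is not a point. For $\Gr(k;n)$ and $w\notin\eS_x$, we have $\fp_xw+\CC w=W$. So~\eqref{eq:exi} contradicts $\fn_F\neq0$.

In the isotropic cases, let $U\neq0$ be the sum of the images of the elements of $\fn_F$. Then~\eqref{eq:exi} says that $(\fp_x\Sigma,U)=0$, that is, $U\cdot\Sigma\subset\fp_x^\perp=\fn_x$ for all $x\in F$. Hence $U\cdot\Sigma\subset\fn_F$, and by taking images we find $\Sigma\subset U$. Reducing modulo $\eS_x$, we obtain
$$
(U/\eS_x)\cdot(\Sigma/\eS_x)=0\quad\text{in }\Sym^2\eQ_x,\text{ resp.\ }{\textstyle\bigwedge^2}\eQ_x.
$$
This is impossible in the symplectic case. In the orthogonal case it forces $U=\Sigma$ and $\dim\Sigma=k+1$, so that $\fn_F=\bigwedge^2\Sigma$.

Suppose moreover that $\dim F\ges3$. The slices $F'$ of $F$, and their own slices, have positive dimension, so they all span $\Sigma$. Thus every $F'$ is stationary, and $\fn_{F'}=\bigwedge^2\Sigma=\fn_F$. By~\eqref{eq:m} we get $\fm_F=\fn_F$, contrary to Lemma~\ref{lm:key}(ii).
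\end{proof}

\begin{proposition}\label{prop:classical}
Let $X$ be a subvariety with split normal bundle of $\Gr(k;n)$, $\sGr(k;n)$ or $\oGr(k;n)$. If $\dim X\ges n-k+2$, then $X$ is a complete intersection.
\end{proposition}

\begin{proof}
For a special fibre $F$, the space $\Sigma_F$ lies in the kernel of a non-zero element of $\fg$. In the orthogonal case, such an element has rank at least two. So Lemma~\ref{lm:span} gives $\dim F\les n-k-1$ in all cases. Hence $\kappa(\eL_j)\ges3$ for all $j$, and Proposition~\ref{prop:big} applies.
\end{proof}

\subsection{The sharp bound}

From now on in this section, $V=\Gr(k;n)$ or $V=\sGr(k;2k)$. In the first case $\Omega_V=\eS\otimes\eQ^\vee$. In the second, $\eQ^\vee=\eS$ and $\Omega_V$ is the direct summand of $\eS\otimes\eQ^\vee$ formed by the symmetric tensors.

For a special fibre $F$, put $K_F:=\bigcap_{y\in F}\eS_y$. The elements of $\fn_F$ have their image in $K_F$, so $K_F\neq0$. We apply Lemma~\ref{lm:span}(i) to the dual Grassmannian in the first case, and use $K_F=\Sigma_F^\perp$ in the second. This gives
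\begin{equation}\label{eq:K}
\dim F\les k-\dim K_F\les k-1,
\end{equation}
and, if $\dim F>0$, a slice $F'$ with $K_{F'}\neq K_F$. By Proposition~\ref{prop:big}, $X$ is a complete intersection whenever $\dim X\ges k+2$. To gain the last unit, we have to exclude the following situation.

\begin{assumption}\label{asmp:border}
We have $k\ges2$, $\dim X=k+1$, and $\kappa(\eL_1)\les2$.
\end{assumption}

Under this assumption, \eqref{eq:K} shows that, for $J\neq\emptyset$ and $x\in X^\circ$,
\begin{equation}\label{eq:rank1}
\kappa_J\les2\quad\Longrightarrow\quad\kappa_J=2\;\text{ and }\;\dim K_{F_J(x)}=1.
\end{equation}

\begin{lemma}\label{lm:wedge}
Under Assumption~\ref{asmp:border}, $H^0(X,\eS)=0$ and $H^1(X,\bigwedge^2\eS)=0$.
\end{lemma}

\begin{proof}
Suppose that a vector $u\neq0$ belongs to $\eS_x$ for all $x\in X$. In the Lagrangian case, $u\cdot u\in\fn_X=\Gamma(\eN^\vee_{X/V})$, but this space vanishes by~\eqref{eq:rank1}. In the other case, $X$ lies in $V'=\Gr(k-1;n-1)$, and $\eT_V|_{V'}=\eT_{V'}\oplus\eQ$. So $\eN_{X/V'}$ is a direct summand of $\eN_{X/V}$, and it splits by the Krull-Schmidt theorem. As $\dim X=(k-1)+2$, either $X=V'$ or $X$ is a complete intersection in $V'$. By the Lefschetz theorem its Picard number is one, contradicting $\kappa(\eL_1)=2<\dim X$. Hence $H^0(\eS)=0$.

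Next we claim that every hyperplane of $W$ contains $\eS_y$ for some $y\in X$. Shrink $X^\circ$ so that, for each $J$, $\dim K_{F_J(x)}$ is independent of $x\in X^\circ$. Call a special fibre \emph{extremal} if $\dim F=k-\dim K_F$. We prove by induction on $\dim F$ that, for extremal $F$, every hyperplane through $K_F$ contains $\eS_y$ for some $y\in F$.

This is clear for points. Otherwise, choose $j$ such that the slices $F'=F_{J\cup\{j\}}(y)$, $y\in F\cap X^\circ$, have $K_{F'}\neq K_F$. By~\eqref{eq:K}, they are extremal and $\dim K_{F'}=\dim K_F+1$. The spaces $K_{F'}$ take infinitely many values, since otherwise one of them would lie in $\eS_y$ for all $y\in F$. Inside the projective space of hyperplanes through $K_F$, those containing some $\eS_y$, $y\in F$, form a closed subset. By induction it contains infinitely many divisors, so it is the whole space. The same step, applied to $X$ and the extremal fibres $F_{\{1\}}(x)$, proves the claim, because $\bigcap_{y\in X}\eS_y=0$.

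Let $Y\subset X\times\PP^{n-1}$ be the variety of pairs $(y,h)$, where $h$ is a hyperplane containing $\eS_y$. It is a projective bundle over $X$, and it surjects onto $\PP^{n-1}$ by the claim. So~\eqref{eq:van} gives $H^t(Y,\eO_{\PP^{n-1}}(-m))=0$ for $t<n-1$ and $m>0$. Also, $\eO_Y$ has a Koszul resolution with terms $\bigwedge^s\eS\boxtimes\eO(-s)$, $0\les s\les k$.

We prove that $H^i(X,\bigwedge^j\eS)=0$ for $i<j\les k$, by descending induction on $j$. Twist the resolution by the negative bundle $\eO(j-n)$. The terms with $s<j$ have no cohomology. In the hypercohomology spectral sequence, the group $H^i(\bigwedge^j\eS)\otimes H^{n-1}(\eO(-n))$ receives differentials only from sums of copies of $H^{i+m-1}(\bigwedge^{j+m}\eS)$, $m\ges1$. These vanish by induction. So the group injects into $H^{n-1+i-j}(Y,\eO(j-n))=0$.
\end{proof}

Let $\epsilon\in H^1(V,\eS\otimes\eQ^\vee)$ be the class of the tautological sequence, and consider
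$$
\pi:(\eS\otimes\eQ^\vee)^{\otimes2}\to{\textstyle\bigwedge^2}\eS\otimes{\textstyle\bigwedge^2}\eQ^\vee,\qquad
(s\otimes p)\otimes(t\otimes q)\mapsto(s\wedge t)\otimes(p\wedge q).
$$
In the next lemma we lift a Chern class to $H^1(\Omega_V|_X)$ by extending a line bundle to the first infinitesimal neighbourhood. This device goes back to Ellingsrud-Gruson-Peskine-Str{\o}mme~\cite{egps}; see also~\cite{bp}, and~\cite{car} for Grassmannians.

\begin{lemma}\label{lm:gamma}
Under Assumption~\ref{asmp:border}, the class $c_1(\eL_1^{-1})\in H^1(\Omega_X)$ lifts to a class $\gamma\in H^1(\Omega_V|_X)$ such that $\pi(\gamma\cup\epsilon)=0$ in $H^2(X,\bigwedge^2\eS\otimes\bigwedge^2\eQ^\vee)$.
\end{lemma}

\begin{proof}
Let $\eI',\eI''\subset\eI_X$ be the pre-images of $\eL_1^{-1}$ and of $\bigoplus_{j\ges2}\eL_j^{-1}$. Choose local equations $x_1,\dots,x_\dta$ of $X$ adapted to the splitting. Then $\eI'=(x_1)+\eI_X^2$ and $\eI''^{\,2}+\eI_X^3=(x_2,\dots,x_\dta)^2+\eI_X^3$. Hence $\eI'/(\eI''^{\,2}+\eI_X^3)$ is locally free over $\eO_V/\eI_X^2$, with basis $x_1$, and it restricts to $\eL_1^{-1}$ on $X$.

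Lift its transition functions, for an affine cover, to units $u_{\lambda\mu}$ on $\hat V$. Then
$$
u_{\lambda\mu}u_{\mu\nu}u_{\lambda\nu}^{-1}=1+\theta_{\lambda\mu\nu},\qquad\theta_{\lambda\mu\nu}\in\eI_X^2.
$$
The forms $d\log u_{\lambda\mu}$ define a class $\gamma\in H^1(\Omega_V|_X)$ lifting $c_1(\eL_1^{-1})$, and the $\theta_{\lambda\mu\nu}$ define
$$
\theta\in H^2(\eI_X^2/\eI_X^3)=\bigoplus_{i\les j}H^2(X,\eL_i^{-1}\eL_j^{-1}).
$$
Consider the jet sequence $0\to\Omega_V^{\otimes2}\to J^1\Omega_V\to\Omega_V\to0$, whose class is the Atiyah class $\At(\Omega_V)$, and restrict it to $X$. The coboundary of $\gamma$ is represented by the $1$-jets of $d\log(1+\theta_{\lambda\mu\nu})$ along $X$. So, up to sign, $\At(\Omega_V)\cup\gamma$ is the image of $\theta$ under the Hessian map $x_ix_j\mapsto dx_i\otimes dx_j+dx_j\otimes dx_i$.

If $\kappa_{\{i,j\}}\ges3$, the $(i,j)$-component of $\theta$ vanishes by~\eqref{eq:van}. Otherwise, by~\eqref{eq:rank1}, the fibres of $\eL_i^{-1}$ and $\eL_j^{-1}$ at a general point $x$ lie in $K\otimes\eQ_x^\vee$, for one and the same line $K\subset\eS_x$. Then $\pi$ vanishes identically on $\eL_i^{-1}\otimes\eL_j^{-1}$. We conclude that $\pi(\At(\Omega_V)\cup\gamma)=0$.

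It remains to compute $\At(\Omega_V)$. On $\Gr(k;n)$, a local splitting of the tautological sequence induces connections on $\eS$ and $\eQ^\vee$. The differences of the splittings form a cocycle representing $\epsilon$. Changing the splitting by $t\otimes q\in\eS\otimes\eQ^\vee$ changes the two connections, up to a common sign, by
\begin{equation}\label{eq:At}
s\mapsto(s\otimes q)\otimes t\in\Omega_V\otimes\eS,\qquad p\mapsto(t\otimes p)\otimes q\in\Omega_V\otimes\eQ^\vee.
\end{equation}
The connection on $\Omega_V$ thus changes by $s\otimes p\mapsto(s\otimes q)\otimes(t\otimes p)+(t\otimes p)\otimes(s\otimes q)$. The image of this tensor under $\pi$ is $-2\pi\big((s\otimes p)\otimes(t\otimes q)\big)$.

In the Lagrangian case we use Lagrangian splittings, so that the cocycle is symmetric, and we symmetrize the formula. With $st:=(s\otimes t+t\otimes s)/2$, a change by $t^2$ gives $s^2\mapsto2\,st\otimes st$, whose image under $\pi$ is $-\pi(s^2\otimes t^2)$. In both cases, $\pi(\At(\Omega_V)\cup\gamma)$ is a non-zero multiple of $\pi(\gamma\cup\epsilon)$.
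\end{proof}

\begin{theorem}\label{thm:sharp}
Let $V=\Gr(k;n)$ or $V=\sGr(k;2k)$, with $k\ges2$. If $X\subset V$ has split normal bundle and $\dim X\ges k+1$, then $X$ is a complete intersection.
\end{theorem}

\begin{proof}
We derive a contradiction from Assumption~\ref{asmp:border}, in three steps. Let $\gamma\in H^1(X,\eS\otimes\eQ^\vee)$ be as in Lemma~\ref{lm:gamma}.

\smallskip\noindent\underbar{Step 1}\quad\textit{There are homomorphisms $\phi:\eS\to\eS$ and $\beta:W\otimes\eS\to\bigwedge^2\eS$ on $X$ such that $\gamma=\phi\circ\epsilon$ and $\beta(s\otimes s)=\phi(s)\wedge s$, for $s\in\eS$.}

Let $\eK\supset\eQ^\vee\otimes\eS^\vee$ be the kernel of $W^\vee\otimes\eS^\vee\to\Sym^2\eS^\vee$. It fits into the exact sequence
\begin{equation}\label{eq:KK}
0\to{\textstyle\bigwedge^2}\eQ^\vee\to{\textstyle\bigwedge^2}W^\vee\otimes\eO_X\to\eK\to0.
\end{equation}
The map $\eS\to\bigwedge^2\eS\otimes\eS^\vee$, $s\mapsto s\wedge\cdot$, is split injective since $k\ges2$. It sends $\gamma$ to a class in $H^1(\bigwedge^2\eS\otimes\eQ^\vee\otimes\eS^\vee)$; let $\gamma'$ be the image of the latter in $H^1(\bigwedge^2\eS\otimes\eK)$. The exterior product maps the dual tautological sequence, tensored by $\eQ^\vee$, to~\eqref{eq:KK}. So the coboundary of $\gamma'$ is $\pm\pi(\gamma\cup\epsilon)=0$. As $H^1(\bigwedge^2\eS)=0$, we get $\gamma'=0$.

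Mapping further to $H^1(\bigwedge^2\eS\otimes W^\vee\otimes\eS^\vee)$, we see that $\gamma$ dies in $H^1(\eS\otimes W^\vee)$. Thus $\gamma=\phi\circ\epsilon$ for some endomorphism $\phi$ of $\eS$. For the sequence defining $\eK$, the class $\gamma'$ is then, up to sign, the coboundary of the section $s\mapsto\phi(s)\wedge s$ of $\bigwedge^2\eS\otimes\Sym^2\eS^\vee$. Since $\gamma'=0$, this section lifts to $\bigwedge^2\eS\otimes W^\vee\otimes\eS^\vee$, which gives $\beta$.

\smallskip\noindent\underbar{Step 2}\quad\textit{The endomorphism $\phi$ has only one eigenvalue.}

Its characteristic polynomial is constant. If there are several eigenvalues, then $\eS=\eS_1\oplus\eS_2$, where the $\eS_i$ are non-zero, $\phi$-stable, and have no eigenvalue in common. For $s_i\in\eS_i$,
$$
\beta(s_1\otimes s_2+s_2\otimes s_1)=\phi(s_1)\wedge s_2-s_1\wedge\phi(s_2).
$$
So the automorphism $\phi\otimes1-1\otimes\phi$ of $\eS_1\otimes\eS_2$ factors through $W\otimes\eS$. Hence $\eS_1\otimes\eS_2$ is a quotient of $\eS^{\oplus n}$.

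Restrict to a smooth curve cut out on $X$ by ample divisors, and let $\mu$ denote the smallest slope of a non-zero quotient bundle. We have just shown that $\mu(\eS_1\otimes\eS_2)\ges\mu(\eS)$. But the subbundles $\eS_i\subset W\otimes\eO_X$ are not constant, as $H^0(\eS)=0$, so they have negative degree on the curve. This gives the contradiction
$$
\mu(\eS_1\otimes\eS_2)\les\mu(\eS_1)+\mu(\eS_2)<\min\{\mu(\eS_1),\mu(\eS_2)\}=\mu(\eS).
$$

\smallskip\noindent\underbar{Step 3}\quad Write $\phi=c+\phi_0$, with $c\in\CC$ and $\phi_0$ nilpotent. By~\eqref{eq:At}, the image of $\gamma=\phi\circ\epsilon$ in $H^1(\Omega_X)$ is $\pm\tr(\phi\circ\At(\eS))$. On a smooth curve $C\subset X$, the endomorphism $\phi_0$ strictly lowers a filtration of $\eS|_C$ by subbundles. Computing $\At(\eS|_C)$ with local connections which preserve this filtration, we find $\tr(\phi_0\circ\At(\eS|_C))=0$.

Hence the ratio $\deg_C\eL_1/\deg_C\eO_V(1)$ is the same for all smooth curves $C\subset X$. It is zero for a curve in $F_{\{1\}}(x)$, which has dimension $k-1\ges1$. It is positive for a curve cut out by ample divisors, because $\kappa(\eL_1)=2$. This is the required contradiction.
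\end{proof}

\begin{example}\label{ex:poly}
Let $2\les k\les n/2$ and $W=W_1\oplus\dots\oplus W_k\oplus\CC^{n-2k}$, with $\dim W_i=2$. Taking sums of lines embeds $X=\prod_i\PP(W_i)=(\PP^1)^k$ in $\Gr(k;n)$. Let $\eO_i$ be the pull-back of $\eO(1)$ from the $i$-th factor. Then $\eS^\vee=\bigoplus\eO_i$, $\eQ=\bigoplus\eO_i\oplus\eO_X^{\oplus(n-2k)}$, and $\eT_X$ is the sum of the diagonal terms of $\eS^\vee\otimes\eQ$. So
$$
\eN_{X/\Gr(k;n)}=\bigoplus_{i\neq j}(\eO_i\otimes\eO_j)\;\oplus\;\bigoplus_i\eO_i^{\oplus(n-2k)}.
$$
If $n=2k$ and the $W_i$ are mutually orthogonal symplectic planes, then $X\subset\sGr(k;2k)$, with normal bundle $\bigoplus_{i<j}\eO_i\otimes\eO_j$. For $(k,n)\neq(2,4)$ these bundles are not ample, so $X$ is not a complete intersection. Thus Theorem~\ref{thm:sharp} is optimal, and the bound in Theorem~\ref{thm:general}(ii) cannot be raised to $\dim X$.
\end{example}


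\section{On subvarieties defined by few equations}\label{sct:eq}

We no longer assume that the normal bundle splits. Suppose instead that $\eI_X$ is generated by $a$ equations, of degrees $d_1,\dots,d_a$. Their differentials give an exact sequence of vector bundles
\begin{equation}\label{eq:ELF}
0\to\eE\to\bigoplus_{j=1}^a\eO_X(-d_j)\to\eF\to0,\qquad\eF:=\eN^\vee_{X/V}.
\end{equation}
The Hauptlemma of Faltings~\cite{falt}, on which~\cite{hlc} relies too, says that certain pairs of zero loci attached to such a sequence are disjoint. We use a numerical version of it, with parameters. Over $\PP^n$ one measures cycles by their degree (cf.~\cite{falt,net}). On $G/P$ the degree is not multiplicative, and we replace it by a character of the quantum cohomology ring. In what follows, a class in $H^{2i}$ is said to have degree $i$.

\begin{lemma}\label{lm:num}
Suppose there is a linear form $\psi:\bigoplus_{i\les a}H^{2i}(X;\RR)\to\RR$, with $\psi(1)=\psi(\chi)=1$, such that:
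\begin{itemize}
\item $\psi(\alpha w)=\psi(\alpha)\psi(w)$, whenever $\alpha$ is a monomial in $\chi$ and the Chern classes of $\eF$, and $\deg\alpha+\deg w\les a$;
\item $\psi([Z])>0$, for every subvariety $Z\subset X$ of codimension at most $a-\dta$.
\end{itemize}
Then $\eF$ is generated by the differentials of $\dta$ linear combinations of the equations.
\end{lemma}

\begin{proof}
Write the middle term of~\eqref{eq:ELF} as $\bigoplus_dA_d\otimes\eO_X(-d)$, with vector spaces $A_d$. The hypotheses persist when $a$ decreases. So we may assume that no $A_d$ can be replaced by a hyperplane without losing surjectivity, and we must show that $a=\dta$. Consider the monic polynomial of degree $\dta$
$$
f(z):=\sum_i\psi\big(c_i(\eF^\vee)\big)\,z^{\dta-i}.
$$
Fix $d$ with $m:=\dim A_d>0$. Let $\PP^{m-1}$ be the space of hyperplanes in $A_d$, and $z=c_1(\eO_{\PP^{m-1}}(1))$. On $X\times\PP^{m-1}$, the middle term of~\eqref{eq:ELF} surjects onto $\eM:=\eO_X(-d)\boxtimes\eO(1)$. The induced map $\eE\to\eM$ vanishes at $(x,A')$ exactly when replacing $A_d$ by $A'$ destroys surjectivity at $x$. By minimality, its zero locus surjects onto $\PP^{m-1}$. Let $Z$ be an irreducible component which dominates $\PP^{m-1}$. Its codimension is at most $\mathrm{rank}(\eE)=a-\dta$.

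Over $Z$, the surjection onto $\eM$ factors through $\eF$, so $\eF^\vee\otimes\eM$ has a nowhere vanishing section there. Hence $c_\dta(\eF^\vee\otimes\eM)\cdot[Z]=0$. Writing $[Z]=\sum_jw_jz^j$, this reads
$$
\Big(\sum_ic_i(\eF^\vee)(z-d\chi)^{\dta-i}\Big)\cdot\Big(\sum_jw_jz^j\Big)=0\quad\text{in }H^*(X)[z]/(z^m).
$$
Applying $\psi$ to the coefficients gives $f(z-d)\cdot\sum_j\psi(w_j)z^j\equiv0$ modulo $z^m$. Now $w_0$ is the class of the general fibre of $Z\to\PP^{m-1}$, so $\psi(w_0)>0$. Therefore $-d$ is a root of $f$, of multiplicity at least $\dim A_d$. Summing over $d$, we obtain $a\les\dta$.
\end{proof}

Recall that $r$ denotes the Fano index: $c_1(V)=r\chi$.

\begin{lemma}\label{lm:quantum}
There is a linear form $\psi_V:H^*(V;\RR)\to\RR$, positive on the classes of subvarieties, such that $\psi_V(1)=\psi_V(\chi)=1$ and
$$
\psi_V(\alpha w)=\psi_V(\alpha)\psi_V(w)\quad\text{whenever }\deg\alpha+\deg w<r.
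$$
\end{lemma}

\begin{proof}
Let $\star$ be the small quantum product on $H^*(V;\RR)$, specialized at $q=1$. It is commutative and associative. Since $\deg q=r$, it agrees with the cup product when the total degree is less than $r$. Cheong-Li~\cite[Proposition 4.2]{cl}, following Rietsch~\cite{rie}, proved that the matrix of $c_1(V)\,\star$ in the Schubert basis is non-negative and irreducible.

By the Perron-Frobenius theorem, this matrix has a simple eigenvalue with a left eigenvector $\psi_V$ which is positive on all Schubert classes, hence on all non-zero effective classes. Normalize it by $\psi_V(1)=1$. For any $\alpha$, the form $\psi_V(\alpha\star\cdot)$ lies in the same eigenspace, so it equals $\psi_V(\alpha)\psi_V$. Finally, rescale $\psi_V$ in degree $i$ by $\psi_V(\chi)^{-i}$.
\end{proof}

We also need a standard Lefschetz-type fact.

\begin{lemma}\label{lm:lef}
Let $Y\subset V$ be the zero set of $a$ equations. Then $H^t(V;\RR)\to H^t(Y;\RR)$ is bijective for $t<\dim V-a$ and injective for $t=\dim V-a$.
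\end{lemma}

\begin{proof}
The complement of $Y$ is a union of $a$ affine open subsets. By the Andreotti-Frankel theorem and Mayer-Vietoris, it has no homology in degrees at least $\dim V+a$. By duality, $H^t(V,Y;\RR)=0$ for $t\les\dim V-a$.
\end{proof}

\begin{theorem}\label{thm:equations}
Suppose that the sheaf of ideals of $X\subset V=G/P$ is generated by $a$ equations. Then $X$ is a complete intersection in each of the following cases:
\begin{enumerate}
\item $a+2\dta<r$;
\item $3a\les\dim V$ and $a<r$;
\item $3a\les\dim V$, and $V$ and $a$ are as in the table below.
\end{enumerate}
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$V$&$\sGr(k;n)$&$\oGr(k;n)$, $n$ {\rm odd}&$\oGr(k;n)$, $n$ {\rm even}\\ \hline
$a\les\ldots$&$n-3$&$n-4$&$n-5$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
It is enough to construct $\psi$ as in Lemma~\ref{lm:num}. Indeed, we then obtain $\dta$ equations whose zero scheme has $X$ as a connected component. In all cases $\dta<\dim V$, so this zero scheme is connected by Lemma~\ref{lm:lef}. We may assume $a>\dta$. Let $\iota:X\to V$ be the inclusion.

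(i) Put $\psi(w):=\psi_V(\iota_*w)/\psi_V([X])$. It is positive on subvarieties. The self-intersection formula gives $\iota_*\alpha\cdot\iota_*w=[X]\cdot\iota_*(\alpha w)$. For $\deg\alpha+\deg w\les a$, this identity has degree less than $r$, and applying $\psi_V$ yields $\psi(\alpha)\psi(w)=\psi(\alpha w)$.

(ii) By Lemma~\ref{lm:lef}, $\iota^*:H^{2i}(V)\to H^{2i}(X)$ is bijective for $i<a$ and injective for $i=a$. Put $\psi(\iota^*w):=\psi_V(w)$, and extend linearly to $H^{2a}(X)$ in any way. Two classes of positive degree, with total degree at most $a$, both come from $V$. So $\psi$ is multiplicative, because $a<r$.

If $Z\subset X$ has codimension at most $a-\dta$, then $[Z]=\iota^*w$ for some $w$. The class $\iota_*[Z]=w\cdot[X]$ has degree at most $a$, hence
$$
\psi([Z])=\psi_V(w)=\psi_V(\iota_*[Z])/\psi_V([X])>0.
$$

(iii) For $\oGr(k;2\ell)$ with $k=1$ or $k=\ell$, we have $r=n-2$ and (ii) applies. In the other cases, $\eE$ and $\eF$ have rank less than $a$, so their Chern classes lift to $V$ by Lemma~\ref{lm:lef}. By the injectivity of $\iota^*$, the lifts satisfy the Whitney relation given by~\eqref{eq:ELF}. Proposition~\ref{prop:factor} shows that each $c_i(\eF)$ is a multiple of $\chi^i$. As $\dim X\ges a$, we may take the normalized degree
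\[
\psi(w):=\int_Xw\cdot\chi^{\dim X-\deg w}\Big/\int_X\chi^{\dim X}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:eq}
Let $V$ be one of the Grassmannians of Section~\ref{sct:classical}, with $k\ges3$ and $\dim V\ges k+3$. For $d\gg0$, a general section of $\eS(d)$ vanishes on a smooth, connected subvariety $X$ of codimension $k$. Since $\eS(d)$ is a subbundle of $\eO_V(d)^{\oplus n}$, the sheaf $\eI_X$ is generated by $n$ equations.

If $X$ were a complete intersection, we would have $\eS^\vee|_X=\bigoplus\eO_X(b_i)$, with integers $b_i\ges0$. As $\det\eS^\vee$ is $\eO_V(1)$ or $\eO_V(2)$, at most two $b_i$ are non-zero, so $c_3(\eS^\vee)\cdot[X]=0$. But $c_3(\eS^\vee)$ is a non-zero effective class and $d^{-k}[X]$ tends to $\chi^k$, so this fails for $d\gg0$.

Thus $n-1$ is the exact bound for $\Gr(k;n)$ whenever $k(n-k)\ges3(n-1)$, in particular for $4\les k\les n-4$ and $n\ges13$. Likewise, the entries of the table are within $2$, $3$ and $4$ of the best possible values.
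\end{example}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The condition $a<r$ is not sufficient by itself. For $n\ges4$, the subvariety $\Gr(2;n-1)$ of $\Gr(2;n)$ is defined by $n-1$ Pl\"ucker coordinates, and its normal bundle does not split.
\item Case (i) of the theorem also follows by combining Faltings' Hauptlemma with the known results on disjoint subvarieties of $G/P$ (effective good divisibility, cf.~\cite{hll,mos}). The character $\psi_V$ is what allows us to remove the term $2\dta$ and reach the sharp bound.
\end{enumerate}
\end{remark}


\appendix

\section{Factorizations in the cohomology of isotropic Grassmannians}

\begin{proposition}\label{prop:factor}
Suppose we are in one of the following situations:
\begin{itemize}
\item $V=\sGr(k;2\ell)$ or $V=\oGr(k;2\ell+1)$, and $a\les2\ell-3$;
\item $V=\oGr(k;2\ell)$, with $2\les k\les\ell-2$, and $a\les2\ell-5$.
\end{itemize}
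Let $A,B\in H^*(V;\CC)[z]$ be monic and homogeneous, where $\deg z=1$, with $AB=\prod_{j=1}^a(z-d_j\chi)$. Then the coefficients of $A$ are scalar multiples of powers of $\chi$.
\end{proposition}

\begin{proof}
The ring $H^*(V;\CC)$ embeds in the cohomology of the full flag variety of $G$. By Borel's theorem, the latter is the quotient of $\CC[x_1,\dots,x_\ell]$ by $p_j:=\sum_ix_i^{2j}$, $1\les j\les\ell$, where $p_\ell$ is replaced by $x_1\cdots x_\ell$ in the second situation. The class $\chi$ is a non-zero multiple of $x_1+\dots+x_k$. In degrees at most $a$, this quotient agrees with
$$
R:=\CC[x]/(p_1,\dots,p_{\ell-2}),\quad\text{resp.}\quad R:=\CC[x]/(p_1,\dots,p_{\ell-3},\,x_1\cdots x_\ell).
$$
So the factorization holds in $R[z]$. Let $C\subset\PP^{\ell-1}$ be the complete intersection curve defined by $R$. We claim that $C$ is reduced, and that $C^\circ:=C\setminus\{\chi=0\}$ is connected and dense.

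Consider the first situation. At a point of $C$, the $x_i^2$ take at least $\ell-1$ distinct non-zero values. Otherwise the multiplicities of these values would solve an invertible homogeneous Vandermonde system. So the Jacobian matrix $(x_i^{2j-1})$ has rank $\ell-2$. Hence $C$ is smooth and, being a complete intersection, irreducible. It lies in no hyperplane, since $R$ has no linear relations. This proves the claim.

In the second situation, $C$ is the union of the $\ell$ curves $C_i:=\{x_i=p_1=\dots=p_{\ell-3}=0\}$. Each is a curve of the previous kind in $\ell-1$ variables, so it is smooth, irreducible, and spans the hyperplane $\{x_i=0\}$. Thus $C$ is generically reduced, hence reduced. As $k\ges2$, the form $\chi$ vanishes on no $C_i$.

For $i\les k<j$, the set $C_i\cap C_j$ is non-empty and stable under sign changes. At its points, all the coordinates other than $x_i,x_j$ are non-zero, by the Vandermonde argument. Changing the sign of $x_{i'}$, with $i'\les k$ and $i'\neq i$, changes the value of $\chi$. So $C_i\cap C_j$ meets $C^\circ$, and the claim follows.

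At each point of $C^\circ$, the polynomial $\chi^{-\deg A}A(z\chi)$ is one of the finitely many monic divisors of $\prod_j(z-d_j)$. By connectedness, it is constant. Since $R$ is Cohen-Macaulay and $C$ is reduced, $R$ is reduced, and the statement follows.
\end{proof}


\end{document}
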